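\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Kbar}{\overline{K}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title[The finite index theorem for cubic polynomials]{A simpler proof of the finite index theorem for iterated Galois groups of cubic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

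\begin{abstract}
Let $f$ be a cubic polynomial over a number field or a function field $K$, and let $\beta\in K$. Bridy and Tucker determined when the Galois group of the iterated preimages of $\beta$ has finite index in the automorphism group of the ternary tree. Over number fields they assumed the $abc$ conjecture and Vojta's conjecture for blowups of $\P^1\times\P^1$. We give a proof that uses no dynamical Mordell--Lang or Andr\'e--Oort theorem and no classification of invariant curves. Its outside ingredients are the theorems of Roth and Siegel and textbook facts about subharmonic functions. The proof also shows that the $abc$ conjecture can be dropped from the hypotheses.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Let $K$ be a field of characteristic zero, let $f\in K[X]$ have degree $3$, and let $\beta\in K$. Write $f^n$ for the $n$th iterate of $f$, and put $K_n=K(f^{-n}(\beta))$ and $G_n=\Gal(K_n/K)$. The inverse limit $G_\infty$ of the $G_n$ is a closed subgroup of $\Aut(T_\infty)$, where $T_\infty$ is the infinite rooted ternary tree. By analogy with Serre's open image theorem, one expects its index to be finite unless there is a visible reason for it not to be.

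We recall the terms needed to list these reasons. A point is \emph{postcritical} if it equals $f^n(\gamma)$ for a critical point $\gamma$ and some $n\geq1$, and $f$ is \emph{PCF} if it has only finitely many postcritical points. The pair $(f,\beta)$ is \emph{eventually stable} if $f^n(X)-\beta$ has a bounded number of irreducible factors over $K$. Over a function field, $f$ is \emph{isotrivial} if it is conjugate over $\Kbar$ to a polynomial with constant coefficients.

The following is \cite[Theorem 1.1]{BT}, except that we do not assume the $abc$ conjecture.

\begin{thm}\label{main}
Let $f\in K[X]$ be cubic and let $\beta\in K$. Suppose either that $K$ is a number field and Vojta's conjecture holds for blowups of $\P^1\times\P^1$, or that $K$ is a function field of transcendence degree one over an algebraic extension of $\Q$ and $f$ is not isotrivial. Then these two conditions are equivalent.
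\begin{enumerate}
\item $(f,\beta)$ is eventually stable, $\beta$ is not postcritical, $f$ is not PCF, and the finite critical points $\gamma_1,\gamma_2$ of $f$ satisfy $f^n(\gamma_1)\neq f^n(\gamma_2)$ for all $n\geq 0$.
\item $[\Aut(T_\infty):G_\infty]<\infty$.
\end{enumerate}
\end{thm}

The substance is that (1) implies (2). Bridy and Tucker look for primes whose inertia group is generated by a single transposition, and so they must show that the two critical orbits have few primes in common. Over number fields they combine Huang's gcd bound \cite{Huang} with Xie's dynamical Mordell--Lang theorem \cite{Xie}, the Medvedev--Scanlon classification \cite{MS}, and Ritt's theory of commuting polynomials. Over function fields they use the dynamical Andr\'e--Oort theorem for cubics \cite{GY,FG}, which rests on arithmetic equidistribution. They control repeated prime factors by \cite{GNT}, which needs $abc$ or Yamanoi's theorem \cite{Yamanoi}. The independent proof for number fields in \cite{JKL} follows the same route, and the method is used again, under both conjectures, in \cite{PT}.

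We use none of these results. Our starting point is that a prime shared by the two orbits is still useful. Its inertia group contains a product of two involutions, located at two vertices of the tree. If the Galois group already has an involution at one of these vertices, then the identity $((1\,2)(2\,3))^3=1$ yields one at the other. So the vertices that have no involution are matched with each other by almost every prime. Infinite index then forces the two critical orbits to have the same canonical height, and forces two products formed from them to have nearly the same factorization (Proposition \ref{matching}).

This is far more than a large gcd, and it can be refuted directly. Over number fields we use Siegel's theorem and the Riemann--Hurwitz formula. Over function fields we use the maximum principle and a Wronskian. Repeated prime factors are handled by one more application of Vojta's conjecture in the first case and by linear algebra in the second. Ideas taken from earlier work are credited where they occur.

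Section \ref{background} states the results we quote. Section \ref{obstructions} proves that (2) implies (1), and Section \ref{stability} records what eventual stability gives. Section \ref{heights} bounds repeated prime factors, and Section \ref{galois} contains the matching argument. Sections \ref{number} and \ref{function} treat the two kinds of field, and Section \ref{proof} concludes.

\section{Background}\label{background}

Let $T_n$ be the ternary tree cut off at level $n$. The index of $G_\infty$ is the limit of the nondecreasing sequence of integers $[\Aut(T_n):G_n]$. It is therefore finite if and only if
\begin{equation}\label{maximal}
\Gal(K_n/K_{n-1})\cong (S_3)^{3^{n-1}}\quad\text{for all large }n.
\end{equation}

For a nonarchimedean prime $\p$ of $K$, let $v_\p$ be the valuation onto $\mathbb Z$ and let $v_\p^+=\max(v_\p,0)$. Let $N_\p$ be the logarithm of the norm of $\p$ divided by $[K:\Q]$ if $K$ is a number field, and the degree of $\p$ if $K$ is a function field. The \emph{weight} of a set of primes is the sum of their $N_\p$. For $x\in K^*$, let $\rad x$ be the weight of $\{\p:v_\p(x)>0\}$. The Weil height satisfies $\sum_\p v_\p^+(x)N_\p\leq h(x)$, with equality for function fields. The canonical height satisfies $h(f^n(x))=3^nh_f(x)+O(1)$.

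Our hypothesis over number fields is the following case of \cite[Conjecture 3.4.3]{Vojta}. As in \cite{BT}, it is applied over finite extensions of $K$. (A proof of Vojta's conjecture has recently been announced \cite{OAI}; we do not rely on it.)

\begin{conjecture}[Vojta]\label{vojta}
Let $V$ be a surface over a number field $L$, obtained from $\P^1\times\P^1$ by successively blowing up points. Let $\mathcal K$ be a canonical divisor, $H$ an ample divisor, and $\epsilon>0$. Then $h_{\mathcal K}\leq\epsilon h_H+O(1)$ on $V(L)$ outside a proper Zariski closed subset.
\end{conjecture}

We quote four classical results. For the first two, see \cite[Chapters 6 and 7]{BG}.

\smallskip
\emph{Roth's theorem.} If $S$ is a finite set of primes of a number field $K$ and $Q\in K[X]$ is squarefree of degree $q$, then $\sum_{\p\notin S}v_\p^+(Q(x))N_\p\geq(q-3)h(x)-O(1)$ for all $x\in K$ with $Q(x)\neq0$.

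\emph{Siegel's theorem.} A geometrically irreducible affine curve over a number field with infinitely many $S$-integral points has genus $0$ and at most two places at infinity.

\emph{Compactness} \cite[Theorem 4.1.9]{Hormander}. Let $\psi_n$ be subharmonic functions on a connected Riemann surface that are locally uniformly bounded above and do not tend to $-\infty$ locally uniformly. Then a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $\psi$. Along it, $\limsup\,\sup_E\psi_n\leq\sup_E\psi$ for every compact set $E$.

\emph{The two-constants theorem} \cite[Section 4.3]{Ransford}. Let $\Omega$ be a smoothly bounded, relatively compact domain containing a closed disc $U_0$ and a point $\lambda\notin U_0$. There is $\theta\in(0,1)$ such that $|\varphi(\lambda)|\leq(\sup_{U_0}|\varphi|)^\theta(\sup_\Omega|\varphi|)^{1-\theta}$ for every bounded holomorphic function $\varphi$ on $\Omega$.

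\section{Reductions and Obstructions}\label{obstructions}

A finite extension of $K$ changes $|G_n|$, and the number of irreducible factors of $f^n-\beta$, by bounded factors. So conditions (1) and (2) are unaffected by finite extensions, and also by affine changes of coordinate. We may thus assume that $\sqrt{-3}\in K$ and
\[
f(X)=X^3-3a^2X+b,\qquad a,b\in K.
\]
In the function field case $a$ and $b$ are not both constant. Indeed, $a^2$ and $b^2$ lie in the original field, and $f$ is conjugate to $X^3-3a^2X$ or to $b^2X^3-3a^2X+1$.

Throughout the paper we write
\[
x_n=f^n(a),\qquad y_n=f^n(-a).
\]
Replacing $a$ by $-a$ exchanges the two sequences. We have $x_1=b-2a^3$, $y_1=b+2a^3$, and
\begin{equation}\label{identities}
f(X)-x_1=(X-a)^2(X+2a),\qquad \disc(f-z)=-27(x_1-z)(y_1-z).
\end{equation}

The discriminant argument below is the one used for colliding critical points in \cite{JKL}.

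\begin{prop}\label{necessity}
In Theorem \ref{main}, condition (2) implies condition (1).
\end{prop}

\begin{proof}
Assume \eqref{maximal}. Then $f^n-\beta$ has $3^n$ distinct roots for all large $n$, so $\beta$ is not postcritical. For large $n$, the three preimages of any $z\in f^{-(n-1)}(\beta)$ are conjugate over $K$. So the number of Galois orbits on $f^{-n}(\beta)$ stops growing, and $(f,\beta)$ is eventually stable.

By \eqref{identities}, the product of $\disc(f-z)$ over $z\in f^{-(n-1)}(\beta)$ is $\delta_n=(x_n-\beta)(y_n-\beta)$ times a nonzero square in $K$. Thus $\delta_n$ is always a square in $K_n$, and for large $n$ it is not a square in $K_{n-1}$. It follows that $x_n\neq y_n$ for large $n$, hence for all $n\geq0$. It also follows that $\delta_n\notin\{\delta_1,\dots,\delta_{n-1}\}$ for large $n$, so $f$ is not PCF.
\end{proof}

\emph{From now on we assume the hypotheses of Theorem \ref{main} and condition (1).} In particular $a\neq0$. Choose its sign so that $h_f(a)\geq h_f(-a)$. Then $h_f(a)>0$. For number fields this follows from Northcott's theorem, since $f$ is not PCF. For function fields, take the absolute value at a pole of $a$ or $b$ and put $R=\max(|a|,|b|^{1/3})>1$. Then $\max(|x_1|,|y_1|)=R^3$, and $|f(z)|=|z|^3$ whenever $|z|>R$, so one critical point has positive canonical height.

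Fix a nonempty finite set $S$ of primes outside which $b$ and $\beta$ are integral and $6a$ is a unit.

\section{Eventual Stability}\label{stability}

The point $\beta$ is not periodic. For if $f^p(\beta)=\beta$, then each $f^{jp}-\beta$ properly divides $f^{(j+1)p}-\beta$, and the number of factors is unbounded. Since $\beta$ is not postcritical either, the sets $f^{-n}(\beta)$ are disjoint and have $3^n$ elements. We take them as the levels of $T_\infty$. The \emph{children} of a vertex are its three preimages, and its \emph{descendants} are its preimages under $f^j$ for $j\geq1$.

The number of Galois orbits on level $n$ is nondecreasing and bounded, so it is constant from some level $N$ on. Let $P_1,\dots,P_\ell$ be the monic irreducible factors of $f^N-\beta$ over $K$. Then the orbits on level $N+j$ are the root sets of the polynomials $P_i\circ f^j$. In particular, the three children of a vertex of level at least $N$ are conjugate, so the stabilizer of that vertex permutes them transitively.

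\section{Height Estimates}\label{heights}

The goal of this section is to show that $x_n-\beta$ and $y_n-\beta$ are nearly squarefree.

\begin{prop}\label{radical}
Let $Q\in K[X]$ be monic and squarefree of degree $q\geq1$. Then, as $n\to\infty$,
\[
\rad Q(x_n)\geq (q-18\sqrt q)\,h(x_n)-O(1).
\]
\end{prop}

The proof uses only that $h_f(a)>0$, so it applies to $y_n$ when $h_f(-a)>0$. As in \cite{GNT}, one removes the error term by composing with an iterate of $f$.

\begin{cor}\label{squarefree}
Let $P\in K[X]$ be a nonconstant monic factor of $f^N-\beta$. Then $\rad P(x_n)$ and $\sum_{\p\notin S}v_\p(P(x_n))N_\p$ are both $3^n(\deg P)h_f(a)+o(3^n)$. The same holds for $y_n$, with $h_f(-a)$ in place of $h_f(a)$.
\end{cor}

\begin{proof}
Both quantities lie between $\rad P(x_n)-O(1)$ and $h(P(x_n))=3^n(\deg P)h_f(a)+O(1)$. Write $P(x_n)=Q(x_{n-k})$, where $Q=P\circ f^k$ is squarefree. Apply Proposition \ref{radical} and let $k$ grow. The same argument works for $y_n$ unless $h_f(-a)=0$, in which case the upper bound is $O(1)$.
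\end{proof}

\subsection*{Number fields}
We read heights on blowups as gcds, following Silverman \cite{Silverman}. Blowups at infinitely near points were linked to $abc$ by Yasufuku \cite{Yasufuku}. Below, $y-\infty$ means $1/y$.

\begin{lem}\label{gcd}
Let $L$ be a number field, let $e\in\{1,2\}$, and let $(z_i,w_i)$ be finitely many distinct points of $L\times\P^1(L)$. For all $(x,y)\in L^2$ outside a finite union of curves,
\[
\sum_i\sum_\p\min\bigl(v_\p^+(x-z_i),\,e\,v_\p^+(y-w_i)\bigr)N_\p\leq 3h(x)+3h(y)+O(1).
\]
\end{lem}

\begin{proof}
Blow up each point $(z_i,w_i)$. If $e=2$, also blow up the point where its exceptional curve meets the strict transform of $X=z_i$. Let $\pi:V\to\P^1\times\P^1$ be the result, and let $E$ be the sum of the total transforms of all the exceptional curves. The product of the ideals $(X-z_i,(Y-w_i)^e)$ pulls back to the ideal of $E$, so the left side is at most $h_E+O(1)$. The canonical class of $V$ is $\pi^*\mathcal O(-2,-2)+E$. An ample height on $V$ is $O(h(x)+h(y)+1)$ away from $E$. Now apply Conjecture \ref{vojta} with $\epsilon$ small.
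\end{proof}

\begin{proof}[Proof of Proposition \ref{radical} for number fields]
Extending $K$ can only decrease $\rad$, so assume that $Q$ splits in $K$. For this proof, enlarge $S$ so that the roots of $Q$ are $S$-integers whose differences are $S$-units. Write $x=x_n$. For each root $z$ put
\[
\fa(z)=\prod_{\p\notin S}\p^{\lfloor v_\p(x-z)/2\rfloor}.
\]
These ideals are pairwise coprime. Writing $\tau(\fa)=\sum_\p v_\p(\fa)N_\p$, we have $\tau(\fa(z))\leq h(x)/2+O(1)$. Distribute them between two products $\fa_0$ and $\fa_\infty$, always giving the next ideal to the product with smaller $\tau$. With $\tau=\tau(\fa_0\fa_\infty)$, this ensures that
\[
\max(\tau(\fa_0),\tau(\fa_\infty))\leq \tau/2+h(x)/4+O(1).
\]
By Minkowski's theorem, $\fa_i$ contains an element $t_i\neq0$ all of whose conjugates have absolute value $O(\exp\tau(\fa_i))$. The ideal $t_i\fa_i^{-1}$ then has bounded norm.

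Apply Lemma \ref{gcd} with $e=2$ to the points $(z,0)$ and $(z,\infty)$, for all roots $z$. For large $n$, the line $X=x$ meets the excluded curves in a bounded number of points. So there is a bounded positive integer $r$ such that the lemma applies to $(x,t)$ with $t=rt_0/t_\infty$. Its left side is then at least $2\tau-O(1)$, while $h(t)\leq\tau/2+h(x)/4+O(1)$. Hence
\[
2\tau\leq 3h(x)+\tfrac32\tau+\tfrac34h(x)+O(1),
\]
that is, $2\tau\leq15h(x)+O(1)$. Since $\min(m,1)\geq m-2\lfloor m/2\rfloor$ for integers $m\geq0$, Roth's theorem gives $\rad Q(x)\geq(q-18)h(x)-O(1)$.
\end{proof}

\subsection*{Function fields}
Embed the constant field in $\C$. Then $K$ is a countable field of meromorphic functions on a compact connected Riemann surface $\cX$. A prime $\p$ corresponds to $N_\p$ points of $\cX$, the height of a function is its degree, and $\rad$ counts its distinct zeros. Fix a nonzero derivation $x\mapsto x'$ of $K$, and view it as a meromorphic vector field. Enlarge $S$ to contain the zeros and poles of this field, and put $\Lambda=\cX\setminus S$. Let $\Lambda_0\supseteq\Lambda$ be the complement of the poles of $a$ and $b$.

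For complex values of $a$ and $b$, put $g(z)=\lim 3^{-n}\log^+|f^n(z)|$ and $R=\max(1,|a|,|b|^{1/3})$. If $|z|\geq3R$, then $|f(z)/z^3-1|\leq4R^2/|z|^2<1/2$. Telescoping, and then using the maximum principle in $z$, gives
\begin{equation}\label{green}
\begin{aligned}
g(z)&=\log|z|+O(R^2/|z|^2)&&\text{for }|z|\geq3R,\\
g(z)&\leq\log\max(|z|,R)+O(1)&&\text{for all }z,
\end{aligned}
\end{equation}
with absolute constants. The \emph{escape rates}
\[
g_+=\lim 3^{-n}\log^+|x_n|,\qquad g_-=\lim 3^{-n}\log^+|y_n|
\]
are locally uniform limits on $\Lambda_0$. They are continuous, and each is harmonic where it is positive.

Since $h_f(a)>0$, there is a point at which the $x_n$ have poles of unbounded order, and $g_+$ tends to infinity there by \eqref{green}. So we may fix $\lambda_1\in\Lambda$ with $g_+(\lambda_1)>0$ and $dg_+(\lambda_1)\neq0$. As $K$ is countable, we may also require that no nonzero element of $K$ vanishes at $\lambda_1$.

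Auxiliary differential polynomials like the next one go back to Kolchin \cite{Kolchin} and Osgood \cite{Osgood}.

\begin{lem}\label{auxiliary}
Let $Q\in K[X]$ be squarefree of degree $q$. There is $A\in K[X,Y]$, of degree at most $\sqrt q$ in each variable and with coefficients holomorphic on $\Lambda$, such that $A(z,z')=0$ for every root $z$ of $Q$, and such that the functions $A_n=A(x_n,x_n')$ satisfy $\liminf|A_n(\lambda_1)|>0$.
\end{lem}

\begin{proof}
The derivation extends uniquely to $\Kbar$ and commutes with the Galois action. So the vanishing conditions amount to $q$ linear equations over $K$ in $(\lfloor\sqrt q\rfloor+1)^2>q$ unknowns. Take a nonzero solution and clear denominators.

Near $\lambda_1$ the harmonic functions $3^{-n}\log|x_n|$ converge to $g_+$ together with their derivatives. So at $\lambda_1$ we have $|x_n'/x_n|\asymp3^n$, while $|x_n|$ grows doubly exponentially. Write $A_n$ as a nonzero polynomial in $x_n$ and $x_n'/x_n$. At $\lambda_1$, its lexicographically leading term dominates all the others.
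\end{proof}

\begin{proof}[Proof of Proposition \ref{radical} for function fields]
Let $n$ be large, so that $A_n\neq0$, and write $x=x_n$. Suppose that $Q(x)$ has a zero of order $m\geq1$ at some point. Outside a finite set of points independent of $n$, the roots of $Q$ are locally holomorphic with distinct values. So $x-z$ vanishes to order $m$ for one root $z$, and $A_n=A(x,x')-A(z,z')$ vanishes to order at least $m-1$. At each of the finitely many other points, the same argument with Puiseux series loses only a bounded amount.

The poles of $x$ and $x'$ lie in $S$, so $h(x')\leq h(x)+O(1)$. Therefore
\[
h(Q(x))-\rad Q(x)\leq h(A_n)+O(1)\leq2\sqrt q\,h(x)+O(1).
\]
Finally, $h(Q(x))=q\,h(x)+O(1)$.
\end{proof}

\section{Ramification and Galois theory}\label{galois}

Fix $n>N$ and view $G_n$ as a subgroup of $\Aut(T_n)$.

\begin{defn}
Let $z$ be a vertex of level less than $n$. A \emph{swap at $z$} is an involution of $T_n$ that exchanges two children of $z$ and moves only these two children and their descendants. The vertex $z$ is \emph{good} if $G_n$ contains a swap at $z$, and \emph{bad} otherwise.
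\end{defn}

Conjugates of a good vertex are good. A swap at a vertex of level $n-1$ is a transposition. So if every vertex of level $n-1$ is good, then by Section \ref{stability} the group $G_n$ contains every transposition of two siblings of level $n$, and $\Gal(K_n/K_{n-1})\cong(S_3)^{3^{n-1}}$.

Products of two transpositions are used in \cite{BDNSWW} to study colliding critical points. The next lemma lets us pull such products apart.

\begin{lem}\label{cancel}
Let $z_+$ and $z_-$ be distinct vertices, neither a descendant of the other, with $z_-$ of level at least $N$. Suppose that $G_n$ contains $\sigma_+\sigma_-$, where $\sigma_\pm$ is a swap at $z_\pm$. If $z_-$ is good, then so is $z_+$.
\end{lem}

\begin{proof}
The stabilizer of $z_-$ is transitive on its children. So $G_n$ contains a swap $\rho$ at $z_-$ that exchanges a different pair of children from $\sigma_-$. The descendants of $z_-$ fall into triples on which $\sigma_-$ and $\rho$ act as two different transpositions. Thus $(\sigma_-\rho)^3=1$. Both commute with $\sigma_+$, so $\sigma_+=(\sigma_+\sigma_-\rho)^3\in G_n$.
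\end{proof}

Let $\p\notin S$, let $w$ be a valuation of $K_n$ extending $v_\p$, and write $\equiv$ for congruence modulo $w$. Call a vertex of level less than $n$ \emph{special} if it is congruent to $x_1$ or $y_1$. It cannot be congruent to both, since $y_1-x_1=4a^3$. By \eqref{identities}, the special vertices are exactly those with two congruent children. Note also that
\begin{equation}\label{product}
x_m-\beta=\prod_{z\in f^{-(m-1)}(\beta)}(x_1-z),
\end{equation}
and likewise for $y_m$.

\begin{lem}\label{inertia}
Suppose that
\begin{itemize}
\item[(a)] each of the congruences $x_m\equiv\beta$ and $y_m\equiv\beta$ holds for at most one $m$ with $1\leq m\leq n$;
\item[(b)] no special vertex is a descendant of another.
\end{itemize}
Then there is at most one special vertex $z_+\equiv x_1$ and at most one special vertex $z_-\equiv y_1$. If $z_+$ exists and $w(x_1-z_+)=1$, then either $z_+$ is good, or $z_-$ exists and $G_n$ contains the product of a swap at $z_+$ and a swap at $z_-$.
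\end{lem}

\begin{proof}
Given two distinct congruent vertices of the same level, apply $f$ until they merge. The vertex at which they merge is special. So by (b), a special vertex is congruent to no other vertex of its level. With (a) and \eqref{product}, this proves uniqueness.

Let $\sigma$ lie in the inertia group of $w$. It preserves congruence classes, so if it fixes a vertex that is not special, it fixes the children of that vertex. Hence $\sigma$ moves only descendants of $z_+$ and $z_-$. By (b), if it fixes a child of $z_\pm$, it also fixes all descendants of that child. The same is true of $\sigma^2$. The children of $z_\pm$ are congruent to $\pm a,\pm a,\mp2a$, so $\sigma$ fixes the third and $\sigma^2$ fixes all three. Thus $\sigma$ acts on the descendants of each of $z_+$ and $z_-$ either trivially or as a swap.

If $w(x_1-z_+)=1$, then a child $u\equiv a$ of $z_+$ has $w(u-a)=1/2$ by \eqref{identities}. So $u$ is not in the inertia field, and some $\sigma$ moves it.
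\end{proof}

We can now describe the consequences of infinite index. The sieve that opens the proof is adapted from \cite[Proposition 5.1]{GNT} and \cite[Section 5]{BT}.

\begin{prop}\label{matching}
Suppose that $[\Aut(T_\infty):G_\infty]=\infty$. Then $b\neq0$ and $h_f(a)=h_f(-a)$. Moreover, for infinitely many $n$ there is a product $F_n$ of distinct polynomials $P_i\circ f^j$ with $0\leq j\leq n-1-N$, including one with $j=n-1-N$, such that
\begin{equation}\label{match}
\sum_{\p\notin S}\bigl|v_\p(F_n(x_1))-v_\p(F_n(y_1))\bigr|N_\p=o(3^n).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{maximal}, for infinitely many $n$ there is a bad vertex of level $n-1$. Take such an $n$, sufficiently large, and let $F_n=\prod(X-z)$, the product over the bad vertices $z$ of level at least $N$. By Section \ref{stability}, $F_n$ has the stated form. For $\p\notin S$ put
\[
M_\p=\sum_{m=1}^n\bigl(\max(v_\p(x_m-\beta)-1,0)+\max(v_\p(y_m-\beta)-1,0)\bigr).
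\]
Corollary \ref{squarefree} with $P=f^N-\beta$ gives $\sum_{\p\notin S} M_\p N_\p=o(3^n)$.

Let $E_n$ be the set of $\p\notin S$ that divide a nonzero element of the list
\[
x_i-\beta,\quad y_i-\beta,\quad f^i(\beta)\pm\beta,\quad x_i-y_1,\quad y_i-x_1\qquad(0\leq i\leq 2n/3).
\]
These elements have height $O(3^i)$, so $E_n$ has weight $O(3^{2n/3})$. Let $\p\notin S\cup E_n$. If $x_m\equiv\beta$ with $1\leq m\leq n$, then $m>2n/3$, as $\beta$ is not postcritical. Two such indices would give $f^i(\beta)\equiv\beta$ with $0<i<n/3$, which is impossible as $\beta$ is not periodic. The same holds for $y_m$. So hypothesis (a) of Lemma \ref{inertia} holds, and every special vertex has level greater than $2n/3-1\geq N$.

\emph{We first show that $b\neq0$ and that $y_{j+1}\neq x_1$ for all $j\geq1$.} Suppose otherwise. Let $P_i\circ f^{n-1-N}$ divide $F_n$. By Corollary \ref{squarefree}, some $\p\notin S\cup E_n$ with $M_\p=0$ divides $P_i(x_{n-N})$. This gives a bad vertex $z_+$ of level $n-1$ with $w(x_1-z_+)=1$. We must have $y_m\equiv\beta$ for some $m$ with $2n/3<m\leq n$. Otherwise all special vertices would have level $n-1$, there would be no $z_-$, and Lemma \ref{inertia} would make $z_+$ good.

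If $b=0$, then $f^{n-m}(\beta)\equiv y_n=-x_n\equiv-\beta$. If $y_{j+1}=x_1$, then $f^{n+j-m}(\beta)\equiv y_{n+j}=x_n\equiv\beta$. Since $\p\notin E_n$ and $n$ is large, we get $f^{n-m}(\beta)=-\beta$ with $f$ odd, or $f^{n+j-m}(\beta)=\beta$. In both cases $\beta$ is periodic, a contradiction.

\emph{We now prove \eqref{match}.} For $j\geq1$ we also have $x_{j+1}\neq y_1$, because $3^jh_f(a)>h_f(-a)$. Let $\p\notin S\cup E_n$. If one special vertex were a descendant of another, then by (a) we would have $x_{j+1}\equiv y_1$ or $y_{j+1}\equiv x_1$ with $1\leq j<n/3$. This is excluded, so (b) holds as well.

Put $\mu=v_\p(F_n(x_1))$ and $\nu=v_\p(F_n(y_1))$. Then $\mu=w(x_1-z_+)$ if $z_+$ exists and is bad, and $\mu=0$ otherwise; similarly for $\nu$. In particular $\mu,\nu\leq M_\p+1$. If $\mu=1$, then Lemmas \ref{inertia} and \ref{cancel} show that $z_-$ exists and is bad, so $\nu\geq1$. Symmetrically, $\nu=1$ implies $\mu\geq1$. Thus $\mu=\nu$ when $M_\p=0$, and in all cases $|\mu-\nu|\leq2M_\p$.

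For $\p\in E_n$ we use the trivial bound $|\mu-\nu|\leq n+M_\p$. Summing over $\p\notin S$ gives \eqref{match}.

Finally, apply Corollary \ref{squarefree} to each factor of $F_n$. This gives
\[
\sum_{\p\notin S}\bigl(v_\p(F_n(x_1))-v_\p(F_n(y_1))\bigr)N_\p=3(\deg F_n)\bigl(h_f(a)-h_f(-a)\bigr)+o(3^n).
\]
Since $\deg F_n\geq3^{n-1-N}$, comparison with \eqref{match} shows that $h_f(a)=h_f(-a)$.
\end{proof}

\section{The case of number fields}\label{number}

In this section $K$ is a number field. The idea of applying Siegel's theorem to the successive preimages of a curve is taken from \cite{GTZ}.

\begin{lem}\label{curve}
Suppose that $b\neq0$ and $h_f(a)=h_f(-a)$. Then no plane curve contains infinitely many of the points $(x_n,y_n)$.
\end{lem}

\begin{proof}
Suppose otherwise. By repeatedly choosing a component of the preimage, we obtain geometrically irreducible plane curves $C_0,C_1,\dots$ such that $(f,f)$ maps $C_{k+1}$ onto $C_k$ and each $C_k$ contains infinitely many $(x_n,y_n)$. We use the same letters for their smooth projective models. By Siegel's theorem, $C_k$ has genus $0$ and at most two points at infinity. Since $h(x_n)/h(y_n)\to1$, the two coordinate functions on $C_k$ have the same degree $d_k$.

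We now discard finitely many initial curves, three times. First, the number of points at infinity is nondecreasing in $k$, so we may assume it is a constant $s\in\{1,2\}$. Each map $C_{k+1}\to C_k$ is then totally ramified at these points.

Second, along a chain of points at infinity the values of a coordinate form a backward orbit of $f$. As $\pm a$ are not periodic, we may assume that neither occurs among these values. Let $t$ be a local parameter at a point at infinity of $C_k$. A coordinate of $C_{k+1}$ lies in $\Kbar((t^{1/3}))$ if it has a pole over this point, and in $\Kbar((t))$ otherwise. So $C_{k+1}\to C_k$ has degree $e_k\in\{1,3\}$.

Third, $3d_{k+1}=e_kd_k$, so $d_k$ is nonincreasing. We may therefore assume that $d_k=d$ and $e_k=3$ for all $k$.

The cover $C_2\to C_0$ has degree $9$ and a totally ramified point, so its intermediate fields form a chain. Hence one of the two coordinates of $C_2$ generates it. In other words, it is the normalized pullback of $f^2:\P^1\to\P^1$ along a coordinate function $\xi:C_0\to\P^1$.

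The points $x_1,y_1,x_2,y_2$ are distinct, by condition (1) and by comparing canonical heights. So the finite ramification of $f^2$ consists of three double points over each of $x_1,y_1$ and one over each of $x_2,y_2$. In particular, all $s$ points at infinity of $C_0$ are poles of $\xi$. For $j=1,2$, let $m_j$ be the number of points of $\xi^{-1}\{x_j,y_j\}$ at which $\xi$ has odd ramification index. These are the finite branch points of $C_2\to C_0$. The Riemann--Hurwitz formula for this cover reads $16=8s+3m_1+m_2$, or
\[
3m_1+m_2=8r,\qquad\text{where } r=2-s\leq1.
\]
By the Riemann--Hurwitz formula for $\xi$, its total ramification away from its poles is $d-r$. Its ramification over $\{x_j,y_j\}$ is at least $d-m_j/2$. Hence $m_1\geq2r$ and $m_1+m_2\geq2d+2r$. So $8r\geq6r+2d$, which forces $d=r=s=1$.

Thus $C_2$ and $C_0$ are lines, say $Y=\zeta X+\eta$ and $Y=\zeta_0X+\eta_0$ with $\zeta\neq0$. They satisfy $f^2(\zeta X+\eta)=\zeta_0f^2(X)+\eta_0$, where
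\[
f^2(X)=X^9-9a^2X^7+3bX^6+\cdots.
\]
The coefficients of $X^9,X^8,X^7,X^6$ give in turn $\zeta_0=\zeta^9$, $\eta=0$, $\zeta^2=1$ and $\zeta^3=1$. So $C_2$ is the diagonal, contrary to condition (1).
\end{proof}

\begin{prop}\label{numberprop}
If $K$ is a number field, then $[\Aut(T_\infty):G_\infty]<\infty$.
\end{prop}

\begin{proof}
Suppose not, and let $n$ and $F_n$ be as in Proposition \ref{matching}. Put $k=N+2$ and $H_n=3^{n-k}h_f(a)$. By Corollary \ref{squarefree}, the primes dividing a factor $P_i(x_{n-N})$ of $F_n(x_1)$ have weight at least $9H_n-o(3^n)$. They all divide $x_n-\beta$, apart from those in $S$. By \eqref{match}, outside a set of weight $o(3^n)$ they also divide $y_m-\beta$ for some $1\leq m\leq n$.

The primes with $m\leq n-k$ have weight at most $\sum_{m\leq n-k}h(y_m-\beta)\leq\frac32H_n+O(n)$. For each of the others, both $x_{n-k}$ and $y_{n-k}$ are congruent to vertices of $T_k$ modulo every prime of $K_k$ above it. As in \cite{Huang}, apply Lemma \ref{gcd} with $L=K_k$ and $e=1$ to all pairs of vertices of $T_k$. By Lemma \ref{curve}, the point $(x_{n-k},y_{n-k})$ avoids the excluded curves for large $n$. So these other primes have weight at most $6H_n+O(1)$. Since $\frac32+6<9$, we have a contradiction.
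\end{proof}

\section{The case of function fields}\label{function}

In this section $K$ is a function field, and we use the notation of Section \ref{heights}. We show that \eqref{match} makes $g_+-g_-$ harmonic, then zero, and finally makes the critical orbits collide. The first lemma follows the usual potential-theoretic scheme, as in \cite{DF}; the auxiliary polynomial supplies the lower bound.

\begin{lem}\label{potential}
For each $P=P_i$, the functions $3^{-n}\log|P(x_n)|$ converge to $(\deg P)g_+$ in $L^1_{\rm loc}(\Lambda)$. If $h_f(-a)>0$, the same holds for $y_n$ and $g_-$.
\end{lem}

\begin{proof}
These functions are subharmonic and locally uniformly at most $(\deg P)g_++o(1)$. They converge to $(\deg P)g_+$ locally uniformly on $\{g_+>0\}$. By compactness, it suffices to show that no subsequential limit takes a negative value. If one does, it is bounded above by a negative constant on a closed disc. So there are a disc $U$ and $c>0$ such that $|P(x_n)|\leq\exp(-c3^n)$ on $U$ for infinitely many $n$. Fix a closed disc $U_0\subset U$ and a smoothly bounded domain $\Omega\Subset\Lambda$ containing $U_0$ and $\lambda_1$.

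Apply Lemma \ref{auxiliary} to $Q=P\circ f^k$, of degree $q=3^k\deg P$. For infinitely many $n$ we have $|Q(x_n)|\leq\epsilon_n=\exp(-c3^{n+k})$ on $U$. Choose a circle in $U$ that surrounds $U_0$ and avoids the zeros of $\disc Q$. Cover it by finitely many small discs on which the roots of $Q$ are holomorphic and stay a fixed distance apart. On each disc, $x_n-z=O(\epsilon_n)$ for one root $z$, and so $x_n'-z'=O(\epsilon_n)$ on a slightly smaller disc. Thus $A_n=O(\epsilon_n)$ on the circle, and hence on $U_0$.

On $\Omega$, Cauchy's estimate gives $\log|A_n|\leq c'\sqrt q\,3^n+O(1)$, with $c'$ independent of $k$. By the two-constants theorem,
\[
\log|A_n(\lambda_1)|\leq\bigl(-\theta c\,3^k+c'\sqrt q\bigr)3^n+O(1),
\]
with $\theta>0$ independent of $k$. For a large fixed $k$, the right side tends to $-\infty$. This contradicts Lemma \ref{auxiliary}. The statement for $y_n$ follows by symmetry.
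\end{proof}

The next lemma is a case of a proposition in \cite[Section 2]{GY}, where it is deduced, following X.~Wang, from McMullen's universality theorem. We give a direct proof.

\begin{lem}\label{harmonic}
If $g_+-g_-$ is harmonic on $\Lambda$, then $g_+=g_-$.
\end{lem}

\begin{proof}
By continuity, $g_+-g_-$ is harmonic on $\Lambda_0$. Let $Z=\{g_+=0\}\subset\Lambda_0$. We claim that the interior of $Z$ has infinitely many components.

Since $a\neq0$, the polynomial $f^9-a$ has at least $2^9>18^2$ distinct roots. Applying Proposition \ref{radical} to its squarefree part gives $\rad(x_n-a)\to\infty$. So $a$ is periodic at infinitely many points of $\Lambda_0$. Each period occurs at only finitely many points, so infinitely many exact periods occur. Near a point of exact period $p$, the critical point $a$ is attracted to an attracting cycle of period $p$. Such a point therefore lies in a component $U$ of the interior of $Z$, and $x_{n+p}-x_n\to0$ near it. The $x_n$ are locally uniformly bounded on $U$, so $x_{n+p}-x_n\to0$ on all of $U$ by Vitali's theorem. Hence only one exact period occurs in $U$, and the claim follows.

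Next, $g_-$ vanishes on $\partial Z$. For if $g_->0$ at a point of $Z$, then $g_+$ is harmonic and nonnegative nearby, so it vanishes on a neighborhood of that point.

Each pole of $a$ or $b$ has a punctured disc around it on which $\max(|x_1|,|y_1|)\geq R^3\geq3R$. There $g_+$ and $g_-$ have no common zero, so this punctured disc misses $\partial Z$ and meets at most one component of the interior of $Z$. Therefore some component $U$ is relatively compact in $\Lambda_0$. The harmonic function $g_+-g_-$ vanishes on $\partial U\subset\partial Z$, hence on $U$, and hence everywhere.
\end{proof}

The last lemma is a special case of the classification in \cite{GY,FG}. Its first step, the comparison of the two orbits near a pole, goes back to \cite{BD}. A Wronskian then takes the place of \cite{MS}.

\begin{lem}\label{wronskian}
If $b\neq0$, then $g_+\neq g_-$.
\end{lem}

\begin{proof}
Suppose that $g_+=g_-$. Fix a pole of $a$ or $b$, with local coordinate $t$. Near it, $\max(|x_1|,|y_1|)\geq R^3$ and $g(x_1)=g(y_1)$. By \eqref{green}, both $|x_1|$ and $|y_1|$ are at least a constant multiple of $R^3$. So for all $n\geq1$,
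\[
\log|y_n/x_n|=O\bigl(R^2|x_n|^{-2}+R^2|y_n|^{-2}\bigr)\qquad\text{as }t\to0.
\]
Thus $x_n$ and $y_n$ have poles of the same order $e_n=3^{n-1}e_1$. From here on, $O(x_n^{-j})$ denotes a series in $\C((t))$ of order at least $je_n-c$, with $c$ independent of $n$. This class is preserved by the derivation. A holomorphic function that vanishes at $t=0$ and has real part $O(|t|^m)$ vanishes to order at least $m$. Applying this to a logarithm gives
\begin{equation}\label{ratio}
y_n/x_n=\zeta_n+O(x_n^{-2}),\qquad\text{with }\zeta_n\in\C^*\text{ and }\zeta_{n+1}=\zeta_n^3.
\end{equation}
So $W_n=x_n'y_n-x_ny_n'=-x_n^2(y_n/x_n)'$ has a pole of bounded order at $t=0$. This holds at every pole of $a$ or $b$, and elsewhere $W_n$ has at worst the poles of the derivation. Hence the $W_n$ span a finite-dimensional vector space over $\C$.

Return to the fixed pole, and write $x,y,\zeta$ for $x_n,y_n,\zeta_n$. The logarithmic derivative of $x_{n+1}=x^3(1-3a^2x^{-2}+bx^{-3})$ is
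\begin{equation}\label{logder}
x_{n+1}'/x_{n+1}=3x'/x+(-3a^2x^{-2}+bx^{-3})'+O(x^{-4}).
\end{equation}
So $3^{-n}x_n'/x_n$ converges to some $\eta\in\C((t))$, and $x'/x=3^n\eta+O(x^{-2})$. We have $\eta\neq0$, since every $x_n'/x_n$ has the same order as $t'/t$.

Subtract from \eqref{logder} the same formula for $y$, and multiply by $x^2$. Using \eqref{ratio} for $n$ and $n+1$, we obtain $B_n+D_nx^{-1}=O(x^{-2})$, where
\begin{align*}
B_n&=3\zeta^{-1}W_n-3(1-\zeta^{-2})\bigl((a^2)'-2\cdot3^na^2\eta\bigr),\\
D_n&=(1-\zeta^{-3})\bigl(b'-3^{n+1}b\eta\bigr).
\end{align*}
All the $B_n$ and $D_n$ lie in one finite-dimensional subspace of $\C((t))$, and the nonzero elements of such a subspace have only finitely many orders. Since $e_n\to\infty$, for large $n$ we get first $B_n=0$ and then $D_n=0$. As $b\eta\neq0$, the second factor of $D_n$ vanishes for at most one $n$. Therefore $\zeta_n=1$ for all large $n$.

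By \eqref{ratio}, for large $n$ the function $x_n-y_n$ vanishes at every pole of $a$ or $b$. It has no poles elsewhere, so it is zero, contrary to condition (1).
\end{proof}

\begin{prop}\label{functionprop}
If $K$ is a function field, then $[\Aut(T_\infty):G_\infty]<\infty$.
\end{prop}

\begin{proof}
Suppose not, and apply Proposition \ref{matching}. We have $h_f(-a)>0$ and $\deg F_n\geq3^{n-1-N}$. So Lemma \ref{potential}, applied to each factor of $F_n$, gives
\[
\frac{1}{3\deg F_n}\log\left|\frac{F_n(x_1)}{F_n(y_1)}\right|\longrightarrow g_+-g_-\qquad\text{in }L^1_{\rm loc}(\Lambda).
\]
The Laplacian of the left side is $2\pi/(3\deg F_n)$ times the divisor of $F_n(x_1)/F_n(y_1)$ on $\Lambda$. By \eqref{match}, its total variation tends to $0$. So $g_+-g_-$ is harmonic on $\Lambda$, and $g_+=g_-$ by Lemma \ref{harmonic}. Since $b\neq0$, this contradicts Lemma \ref{wronskian}.
\end{proof}

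\section{Proof of Main Theorem}\label{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Condition (2) implies condition (1) by Proposition \ref{necessity}. The converse is Proposition \ref{numberprop} for number fields and Proposition \ref{functionprop} for function fields.
\end{proof}

\begin{rem}
The $abc$ conjecture for number fields also implies Proposition \ref{radical}, by the inequality of Elkies \cite{Elkies}. If one assumes it, as the proofs in \cite{BT,JKL} do, then Vojta's conjecture is needed only in Proposition \ref{numberprop}, and only for blowups at distinct points. When the two critical points have different canonical heights, Proposition \ref{matching} shows that $abc$ alone suffices.
\end{rem}

\end{document}
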